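\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\GRT}{\mathrm{GRT}_1}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\Zcf}{\overline{\mathcal{Z}^{\cf}}}
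\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An integral form of Rosen's lifting conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seki constructed a space of relations of the conjectured dimension among finite multiple zeta values modulo $p^n$, and deduced Rosen's lifting conjecture from the dimension conjecture.
His lifts are formal series.
We prove unconditionally that his relations are exactly those generated by one elementary family of identities between finite sums.
Each of them therefore lifts to a series with bounded denominators which converges to zero at every prime.
Under the dimension conjecture, every homogeneous relation has such a lift.
The proof uses the Yang--Baxter equation to recover an associator from a solution of these identities.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Rosen's lifting conjecture}
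Our notation is that of \cite{Seki2}.
An index $\bk=(k_1,\dots,k_r)$ is a tuple of positive integers, of weight $|\bk|=k_1+\dots+k_r$ and depth $\dep(\bk)=r$. Put
\[
\zeta_{<N}(\bk)\coloneqq\sum_{0<m_1<\dots<m_r<N}\frac1{m_1^{k_1}\cdots m_r^{k_r}},\qquad
\sw(\bk)\coloneqq e_1e_0^{k_1-1}\cdots e_1e_0^{k_r-1}.
\]
The words $\sw(\bk)$ span a $\Q$-algebra $\cH^1$ under the stuffle product $*$.
Its completion $\widehat\cH^1$ consists of all formal sums $\sum c_{\bk}\sw(\bk)$, and $\cI_m$ is the ideal of sums supported in weights at least $m$.
Setting $t=1$ identifies the space $\cH_k^{(n)}$ of \cite{Seki2} with $\cI_k/\cI_{k+n}$.
A class lies in $\ker Z_{\cA_n,k}$ if
\begin{equation}\label{eq:cong}
\sum_{k\le|\bk|<k+n}c_{\bk}\,p^{|\bk|-k}\zeta_{<p}(\bk)\equiv0\pmod{p^n}\qquad\text{for all large primes }p.
\end{equation}
It lies in $\ker Z_{\cS_n,k}$ if the $t$-adic symmetric multiple zeta values $\zeta_{\widehat\cS}(\bk)$ satisfy the same relation, with $t$ in place of $p$.

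\begin{conjecture}[Rosen {\cite[Conjecture A]{Rosen}}]\label{conj}
Every element of $\ker Z_{\cA_n,k}$ has a representative in $\cI_k$ whose class lies in $\ker Z_{\cA_m,k}$ for all $m$.
\end{conjecture}

Define $d_k$ by $\sum d_kX^k=(1-X^2-X^3)^{-1}$, with $d_{-3}=1$ and $d_{-2}=d_{-1}=0$.
The hypothesis (Dim~$\cA$) says that, for each $k\ge3$, the finite multiple zeta values of weight $k$ span a space of dimension at least $d_{k-3}$.

\begin{theorem}[Seki {\cite[Theorem 1.5 (iii), (v) and Section 3]{Seki2}}]\label{thm:seki}
Let $n\ge1$ and $k\ge0$.
\begin{enumerate}
\item There is a computable subspace $\cR_k^{(n)}\subset\ker Z_{\cA_n,k}\cap\ker Z_{\cS_n,k}$ of codimension $\sum_{j=0}^{n-1}d_{k+j-3}$ in $\cI_k/\cI_{k+n}$.
\item Under \textup{(Dim $\cA$)}, we have $\cR_k^{(n)}=\ker Z_{\cA_n,k}$, and Conjecture \ref{conj} holds.
\end{enumerate}
\end{theorem}

The lifts in this theorem are built by inverting a new matrix in every weight, and no bound on their denominators is given.
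The set of exceptional primes may grow with the precision.
Thus the theorem does not say that a lift converges, or holds, at any one prime.

\subsection{The main result}
Let $a_h,b_h$ $(h\ge1)$ be noncommuting variables of weight $h$, and set
\[
A(s)\coloneqq1+\sum_{h\ge1}\frac{a_h}{s^h},\qquad
B(s)\coloneqq1+\sum_{h\ge1}\frac{b_h}{s^h},\qquad
T_N\coloneqq\prod_{m=1}^{N-1}B(m-N)A(m),
\]
where $m$ increases from left to right.
Proposition \ref{prop:sum} gives explicit polynomials $\theta_{\bk}$ in these variables, homogeneous of weight $|\bk|$ and with integer coefficients, such that
\begin{equation}\label{eq:sum}
T_N=\sum_{\bk}\zeta_{<N}(\bk)\,\theta_{\bk}\qquad(N\ge1).
\end{equation}
Expand $B(s-1)A(s)=1+\sum_{h\ge1}y_hs^{-h}$.
For a word $\mu$ in the $a_h,b_h$, of weight $|\mu|$, let $[\mu]$ denote the coefficient of $\mu$ and define
\[
\varrho(\mu)\coloneqq\sum_{\bk}[\mu](y_{k_1}\cdots y_{k_r}-\theta_{\bk})\,\sw(\bk)\in\cI_{|\mu|}.
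\]
This series has integer coefficients and involves only indices of depth at most $|\mu|$.
For instance, the coefficient of $b_1a_1$ in \eqref{eq:sum} is the identity $\sum_{0<m\le m'<N}\frac1{(m-N)m'}=-\zeta_{<N}(2)$, and
\[
\varrho(b_1a_1)=\sw(2)+\sum_{h\ge2}\sw(h)+\sum_{h\ge1}\sw(h,1).
\]
Let $\cQ$ be the space of \emph{finite} $\Q$-linear combinations of the series $\sw(\bh)*\varrho(\mu)$.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $k\ge0$.
\begin{enumerate}
\item[(i)] The coefficients of any $\sum c_{\bk}\sw(\bk)\in\cQ$ have a common denominator. For every prime $p$ and every power $N>1$ of $p$, we have the convergent identity
\begin{equation}\label{eq:exact}
\sum_{\bk}c_{\bk}N^{|\bk|}\zeta_{<N}(\bk)=0\quad\text{in }\Q_p.
\end{equation}
Also $\sum_{\bk}c_{\bk}t^{|\bk|}\zeta_{\widehat\cS}(\bk)=0$.
\item[(ii)] The space $\cR_k^{(n)}$ is equal to the image of $\cQ\cap\cI_k$ in $\cI_k/\cI_{k+n}$.
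\item[(iii)] Under \textup{(Dim $\cA$)}, every congruence \eqref{eq:cong} extends to a series which has bounded denominators, involves only indices of depth less than $k+n$, and satisfies \eqref{eq:exact} at every prime.
The whole series is found by solving one finite linear system.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are unconditional.
They also prove $\cR_k^{(n)}\subset\ker Z_{\cA_n,k}$, and with it the dimension bound of \cite{Seki2}, without $p$-adic associators.
A denominator cannot be avoided in (iii), because $\zeta_{<p}(1)\equiv0\pmod p$ fails for $p=2$.
We have not removed the hypothesis (Dim~$\cA$) from (iii); it is used only to rule out relations outside $\cR_k^{(n)}$.

Particular integral relations were known before.
Examples are Rosen's duality \cite{Rosen} and the $p$-adic shuffle relation of Jarossay and Seki (see \cite[Section 1.2]{OSY}), which corresponds to the words with all $a$'s before all $b$'s.
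The identity \eqref{eq:sum} extends a formula of Maesaka--Seki--Watanabe \cite{MSW}, who obtained duality by expanding their formula $p$-adically.
Hirose--Maesaka--Seki--Watanabe \cite{HMSW} studied similar sums by taking differences in $N$.

The main step of our proof constructs an associator from an arbitrary solution of $\cQ$.
For the actual harmonic sums, the passage to $p$-adic multiple zeta values is due to Jarossay \cite{Jarossay}.
We borrow refactorization from the theory of discrete isomonodromy \cite{Borodin}, and the action of the affine symmetric group from the quantum KZ equation \cite{Cherednik}.
Twists, and the argument producing elements of odd weight in Section \ref{sec:converse}, go back to Drinfeld \cite{Drinfeld}.
Twists given by regularized products of $R$-matrices appear in \cite{GTL}.

\section{Preliminaries}
Throughout, $\Lambda$ is a commutative $\Q$-algebra.

\subsection{Formal multiple zeta values and the pentagon equation}
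Let $\Zcf$ be the graded algebra of formal values $\zeta^{\cf}(\bk)$ subject to the confluence relations, taken modulo $\zeta^{\cf}(2)$; see \cite[Section 2]{Seki2}.
In its completion, put
\[
\zeta^{\cf}_{\widehat\cS}(\bk)\coloneqq\sum_{i=0}^r\zeta^{\cf}(k_1,\dots,k_i)\sum_{l_{i+1},\dots,l_r\ge0}\zeta^{\cf}(k_r+l_r,\dots,k_{i+1}+l_{i+1})\prod_{j>i}(-1)^{k_j}\binom{k_j+l_j-1}{l_j},
\]
and let $\zeta^{\cf}_{\cS}(\bk)$ be the component of weight $|\bk|$.

\begin{theorem}[{\cite[Proposition 3.1]{Seki2}, \cite[Theorem F]{Seki1}}]\label{thm:formal}
The space $\cR_k^{(n)}$ consists of the classes of $\sum c_{\bk}\sw(\bk)\in\cI_k$ for which $\sum c_{\bk}\zeta^{\cf}_{\widehat\cS}(\bk)$ vanishes in all weights less than $k+n$.
The part of $\Zcf$ of weight $m>0$ has dimension $d_{m-3}$ and is spanned by values $\zeta^{\cf}_{\cS}(k_1,\dots,k_r,2,1)$ with $k_i\in\{2,3\}$.
\end{theorem}

For $\Phi\in\Lambda\langle\!\langle e_0,e_1\rangle\!\rangle$, write $\zeta^\Phi(\bk)\coloneqq(-1)^{\dep(\bk)}[\sw(\bk)]\Phi(e_1,e_0)$.
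In the generators $t_{ij}$ of the infinitesimal braid algebra, the pentagon equation is
\[
\Phi(t_{12},t_{23}+t_{24})\Phi(t_{13}+t_{23},t_{34})=\Phi(t_{23},t_{34})\Phi(t_{12}+t_{13},t_{24}+t_{34})\Phi(t_{12},t_{23}).
\]
Drinfeld's group $\GRT$ has the product $\Phi'\circ\Phi=\Phi'\cdot\Phi(e_0,\Phi'^{-1}e_1\Phi')$.
Its elements satisfy $\Phi(e_1,e_0)=\Phi^{-1}$ and the hexagon equation $\Phi(t_{13},t_{12})\Phi(t_{23},t_{13})\Phi(t_{12},t_{23})=1$.

\begin{theorem}[Brown, Furusho, Hirose]\label{thm:grt}
\leavevmode
\begin{enumerate}
\item $\GRT(\Lambda)$ is the set of group-like solutions of the pentagon equation having no terms of degree $1$ or $2$.
\item The Lie algebra $\grt$ is free, with one generator in each odd weight at least $3$.
\item The rule $\zeta^{\cf}(\bk)\mapsto\zeta^\Phi(\bk)$ identifies $\Zcf$ with the coordinate ring of $\GRT$.
\end{enumerate}
\end{theorem}

The Lie algebra version of (1) is proved in \cite{Furusho1}.
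It implies (1) for every $\Lambda$: the graded coordinate ring of the solution scheme surjects onto that of $\GRT$, which is a polynomial ring with the same indecomposables.
The map in (3) is well defined by \cite{Furusho2}, from whose convention ours differs by $(-1)^{|\bk|}$, and it is surjective.
By \cite{Brown}, $\grt$ contains a free Lie algebra as in (2).
Its enveloping algebra has dimension $d_{m-3}$ in weight $m$.
The dimension in Theorem \ref{thm:formal}, whose upper bound is due to Hirose, now gives (2) and (3).

For $h\ge2$, the function $\zeta^\Phi(h)$ is additive under $\circ$ on group-like series without linear terms, as one sees by discarding words with two letters $e_0$.
So it vanishes on brackets in $\grt$, and for even $h$ it vanishes on $\GRT$.

\subsection{An identity between finite sums}
\begin{lemma}\label{lem:refactor}
There is a unique continuous $\Q(v)$-algebra endomorphism $\rho_v$ of the ring of series in the $a_h,b_h$ such that
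$A(s)B(s-v)=\rho_v\bigl(B(s-v)A(s)\bigr)$.
It has the form $\mathrm{id}+\sum_{i\ge1}v^{-i}\rho^{(i)}$, where $\rho^{(i)}$ is defined over $\Z$, raises the weight by $i$, and increases the number of letters.
\end{lemma}
\begin{proof}
Let $A'_m$ and $B'_m$ be the parts of weight $m\ge1$ of $\rho_vA(s)$ and $\rho_vB(s-v)$.
They must be polynomials without constant term in $s^{-1}$ and $(s-v)^{-1}$, respectively. The condition is
\[
A'_m+B'_m=\frac{a_m}{s^m}+\frac{b_m}{(s-v)^m}+\sum_{0<i<m}\Bigl(\frac{a_ib_{m-i}}{s^i(s-v)^{m-i}}-B'_iA'_{m-i}\Bigr).
\]
Partial fractions determine $A'_m$ and $B'_m$ recursively.
Since $\frac1{s(s-v)}=\frac1v\bigl(\frac1{s-v}-\frac1s\bigr)$, the last sum contributes integer multiples of $s^{-j}v^{j-m}$ and $(s-v)^{-j}v^{j-m}$ with $0<j<m$, times words with at least two letters.
\end{proof}

Define linear operators $L_i$ by
\[
L(v)f\coloneqq B(-v)\rho_v(f)A(v)=f+\sum_{i\ge1}v^{-i}L_if.
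\]
Put $\theta_{\bk}\coloneqq L_{k_r}\cdots L_{k_1}1$.
It has integer coefficients, and its words have weight $|\bk|$ and at least $r$ letters.

\begin{proposition}\label{prop:sum}
The identity \eqref{eq:sum} holds.
\end{proposition}
\begin{proof}
Regrouping the factors gives
\[
T_{N+1}=B(-N)\Bigl(\prod_{m=1}^{N-1}A(m)B(m-N)\Bigr)A(N)=L(N)T_N.
\]
Hence $T_N=L(N-1)\cdots L(1)1$.
\end{proof}

The Maesaka--Seki--Watanabe formula \cite[Theorem 1.3]{MSW} states that for $A(s)=(1-e_0/s)^{-1}$ and $B(s)=1+e_1/s$ one has $[\sw(\bk)]T_N=(-1)^{\dep(\bk)}\zeta_{<N}(\bk)$.
The sequences $(\zeta_{<N}(\bk))_N$ are linearly independent (see \cite[Lemma 2.1]{HMSW}). So this substitution gives
\begin{equation}\label{eq:msw}
\theta_{\bk}\equiv(-1)^{\dep(\bk)}\sw(\bk)\quad\text{modulo words beginning with }e_0.
\end{equation}

\subsection{Characters}
A \emph{loop} is a series $g(s)=1+\sum_{h\ge1}g_hs^{-h}$ over an associative algebra, and $g_1$ is its \emph{residue}.
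A \emph{character} is an algebra homomorphism $X\colon(\cH^1,*)\to\Lambda$.
We write $X(\bk)$ for $X(\sw(\bk))$, and put
\[
X(g)\coloneqq\sum_{\bk}X(\bk)g_{k_1}\cdots g_{k_r},\qquad X(\theta)\coloneqq\sum_{\bk}X(\bk)\theta_{\bk}.
\]
The algebra $\cH^1$ is that of quasi-symmetric functions in $s_1^{-1},s_2^{-1},\dots$.
These two series are obtained by applying $X$ to the coefficients of $g(s_1)g(s_2)\cdots$ and of $\cdots L(s_2)L(s_1)1$.
It follows that:
\begin{itemize}
\item $\log X(g)$ is a Lie series in the coefficients of $\log g$;
\item $\log X(g)=\sum_hX(h)[s^{-h}]\log g$ if these coefficients commute;
\item $X(g^{-1})^{-1}=\sum_{\bk}X(\bk)g_{k_r}\cdots g_{k_1}$.
\end{itemize}

A \emph{generic loop} is $g=\exp\sum_h\eta_hs^{-h}$, with free variables $\eta_h$ of weight $h$.
For such $g$, the map $X\mapsto\log X(g)$ is a bijection from characters to Lie series \cite{Hoffman}.
We regard $A$ and $B$ as two generic loops.
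The \emph{depth} of a monomial in the $\eta_h$ is its number of letters.
We call $X$ \emph{tame} if $X(g)$ has finitely many terms of each depth, or equivalently if only finitely many $X(\bk)$ of each depth are nonzero.
A tame character can be applied to shifted loops such as $g(s+1)$.

\subsection{Yang's $R$-matrix}
Filter the group algebra $\Q[\mathfrak S_\ell]$ by the number of transpositions needed to write a permutation, and let $\cE=\bigoplus_{d<\ell}\cE_d$ be the associated graded algebra.
Let $P_{ij}\in\cE_1$ be the class of the transposition $\sigma_{ij}$.
A product of $P_{ij}$'s is nonzero exactly when its edges $\{i,j\}$ form a forest.
Let $\fe=\bigoplus\fe_d$ be the Lie algebra they generate.
The group $\mathfrak S_\ell$ acts by relabelling, and
\begin{equation}\label{eq:swap}
P_{ij}\,\sigma_{ij}(f)=fP_{ij}\qquad(f\in\cE).
\end{equation}
In particular, the $P_{ij}$ satisfy the infinitesimal braid relations.

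Take variables $x_1,\dots,x_\ell$, which are relabelled in the same way.
Put $u_i=x_i-x_{i+1}$ and $\cP=\Lambda[u_1,\dots,u_{\ell-1}]$.
Elements of $\cE\otimes\Lambda$ are called \emph{constants}.
The letters $I,J,K$ denote disjoint sequences of labels, $IJ$ is their concatenation, and $\tau_I$ adds $1$ to each $x_i$ with $i\in I$. Define
\[
R_{i,j}(s)\coloneqq1+\frac{P_{ij}}{s+x_i-x_j},\qquad R_{IJ,K}\coloneqq R_{I,K}R_{J,K},\qquad R_{I,JK}\coloneqq R_{I,K}R_{I,J},
\]
with $R_{I,J}=1$ if $I$ or $J$ is empty.
We have $R_{J,I}(-s)=R_{I,J}(s)^{-1}$ and the Yang--Baxter equation
\begin{equation}\label{eq:ybe}
R_{I,J}(v-s)R_{I,K}(v)R_{J,K}(s)=R_{J,K}(s)R_{I,K}(v)R_{I,J}(v-s).
\end{equation}
For single labels this is Yang's identity, and the general case follows by induction.

Expanded in $s^{-1}$, $R_{I,J}$ is a loop.
Its $h$th coefficient has weight $h$ if the $P_{ij}$ and $x_i$ are given weight $1$.
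Its residue is the constant $P_{I,J}\coloneqq\sum_{i\in I,j\in J}P_{ij}$, which commutes with everything supported on $I$ or on $J$.
For a character $X$ we write $X_{I,J}\coloneqq X(R_{I,J})$.
This is a power series in the $u_i$, and it lies in $\exp(\fe\otimes\cP)$ if $X$ is tame.

\begin{lemma}\label{lem:value}
Under the substitution $A=R_{J,K}$, $B=R_{J,I}$, the map $\rho_v$ becomes $f\mapsto R_{I,K}(v)^{-1}fR_{I,K}(v)$, and $X(\theta)$ becomes $X_{I,JK}^{-1}X_{IJ,K}$.
\end{lemma}
\begin{proof}
By \eqref{eq:ybe}, this conjugation takes $B(s-v)A(s)$ to $A(s)B(s-v)$.
The recursion in Lemma \ref{lem:refactor} has a unique solution in any graded algebra, which gives the first claim.
Thus $L(v)$ becomes $f\mapsto R_{I,JK}(v)^{-1}fR_{IJ,K}(v)$, which gives the second.
\end{proof}

\begin{lemma}\label{lem:polar}
Let $\ell=r+1$. Fix a label $i$, divide the others into sequences $J_1,\dots,J_m$, and substitute $R_{i,J_1},\dots,R_{i,J_m}$ for $m$ generic loops.
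\begin{enumerate}
\item Polynomials with exactly $\#J_c$ letters from the $c$th loop, for each $c$, correspond bijectively to the elements of $\cE_r\otimes\cP$ invariant under the permutations of each $J_c$.
Lie polynomials correspond to elements of $\fe_r\otimes\cP$, and polynomials in the residues correspond to constants.
All other monomials of depth $r$ go to zero.
\item A series is zero if all its values, for all $r$ and all divisions, are zero.
It involves only residues if all its values are constant.
It is a Lie series if all its values have coefficients in $\fe$.
\end{enumerate}
\end{lemma}
\begin{proof}
In depth $r$ only the part of degree one of each letter matters, and this is $\sum_{j\in J_c}(x_j-x_i)^{h-1}P_{ij}$.
The products $P_{ij_1}\cdots P_{ij_r}$ with distinct $j$'s form a basis of $\cE_r$, and those with a repetition vanish.
By the braid relations, $\fe_r$ consists of the multilinear Lie polynomials in the $P_{ij}$.
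So the map in (1) is the usual polarization isomorphism.
Part (2) follows by considering the first depth in which it fails.
\end{proof}

Finally, let $\sigma_i=\sigma_{i,i+1}$ and consider the operators $\phi_i\coloneqq R_{i+1,i}(0)\,\sigma_i$.
By \eqref{eq:ybe} they satisfy the Coxeter relations.
For the same reason, $\phi_i$ commutes with $R_{I,J}(s)$, and hence with $X_{I,J}$, whenever $i,i+1$ occur consecutively in $I$ or in $J$.
An element $f\in\cE\otimes\cP$ commutes with $\phi_i$ exactly when
\begin{equation}\label{eq:poly}
R_{i+1,i}(0)\sigma_i(f)-fR_{i+1,i}(0)=\sigma_i(f)-f-\frac{P_{i,i+1}\sigma_i(f)-fP_{i,i+1}}{u_i}
\end{equation}
vanishes.
By \eqref{eq:swap}, \emph{this expression is a polynomial}.
It equals $\sigma_i(f)-f$ if $f$ is constant or has top degree $\ell-1$.

Abbreviate $R_i=R_{(1,\dots,i),(i+1,\dots,\ell)}$ and $\tau_i=\tau_{(1,\dots,i)}$, so that $\tau_i$ shifts only $u_i$.
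Let $w_i$ be the permutation $j\mapsto j+i\pmod\ell$.
Moving $i,i-1,\dots,1$ in turn past $i+1,\dots,\ell$ shows that the product of $\phi$'s corresponding to $w_i$ is $R_i(0)^{-1}w_i$. Hence
\begin{equation}\label{eq:rot}
R_i(0)fR_i(0)^{-1}=w_i(f)\qquad\text{if $f$ commutes with all }\phi_j.
\end{equation}

\section{Proof of the main result}

\subsection{Twists and associators}
For a character $Z$, consider the series
\[
D\coloneqq Z(A)^{-1}\,Z(\theta)\,Z\bigl(B(-s)^{-1}\bigr).
\]
It equals $1$ if $A=1$ or $B=1$.
If $Z$ is tame, it has finitely many terms of each depth.
Its value under the substitution of Lemma \ref{lem:value} is
\begin{equation}\label{eq:D}
D_{I,J,K}=(Z_{I,JK}Z_{J,K})^{-1}Z_{IJ,K}Z_{I,J}.
\end{equation}
By Lemma \ref{lem:polar}, with $J$ a single label, $\log D$ is a Lie series.
We call $Z$ a \emph{twist} if $D$ involves only the residues.
In that case we write $D=\Phi(b_1,a_1)$ and call $\Phi$ the \emph{associator} of $Z$.
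It is group-like and has no linear terms.

To a complete bracketing of a sequence of labels we attach the \emph{bracket product} of the factors $Z_{I,J}$, one for each bracket $(IJ)$, with outer brackets to the left of inner ones.
If $Z$ is a twist, changing $I(JK)$ into $(IJ)K$ multiplies this product on the right by the constant $\Phi(P_{I,J},P_{J,K})$.

\begin{proposition}\label{prop:assoc}
The associator $\Phi$ of a twist $Z$ satisfies the pentagon equation, and
\begin{equation}\label{eq:ZPhi}
Z(g)=\zeta^\Phi(g)\,\Gamma(g_1),\qquad \Gamma(y)\coloneqq Z(1+y/s).
\end{equation}
If $Z$ is tame and $Z(h)=0$ for all even $h$, then $\Phi\in\GRT(\Lambda)$ and
\begin{equation}\label{eq:sym}
Z(g)\,Z\bigl(g(1-s)^{-1}\bigr)^{-1}=\sum_{\bk}\zeta^\Phi_{\widehat\cS}(\bk)\,g_{k_1}\cdots g_{k_r},
\end{equation}
where $\zeta^\Phi_{\widehat\cS}(\bk)$ is the value of $\zeta^{\cf}_{\widehat\cS}(\bk)$ at $\Phi$, a finite sum.
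\end{proposition}
\begin{proof}
Comparing the five bracketings of four sequences $I_1,\dots,I_4$ gives the pentagon equation with $P_{I_i,I_j}$ in place of $t_{ij}$.
The quotient of the two sides of the universal equation becomes $1$ when $t_{12},t_{13},t_{14}$ are set to zero.
These generate a free Lie ideal, so the quotient is a series in them.
It equals $1$ by Lemma \ref{lem:polar}, with $I_1$ a single label.

Apply \eqref{eq:msw} to $Z(\theta)=Z(A)\,D\,Z(B(-s)^{-1})^{-1}$.
Modulo words beginning with $e_0$, we get $\sum(-1)^{\dep(\bk)}Z(\bk)\sw(\bk)\equiv\Phi(e_1,e_0)\Gamma(-e_1)$.
This is \eqref{eq:ZPhi}.

Under the further hypotheses, $\zeta^\Phi(2)=Z(2)=0$, so Theorem \ref{thm:grt} applies.
Moreover $\Gamma(y)\Gamma(-y)=Z(1-y^2/s^2)=1$.
The left side of \eqref{eq:sym} is therefore $\zeta^\Phi(g)\sum\zeta^\Phi(\bk)g'_{k_r}\cdots g'_{k_1}$, where $g'(s)=g(1-s)$.
It remains to insert $(1-s)^{-h}=(-1)^h\sum_l\binom{h+l-1}{l}s^{-h-l}$.
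\end{proof}

\subsection{Construction of a twist}
Let $\Psi$ be a character with finitely many nonzero values.
It annihilates every $\varrho(\mu)$ if and only if $\Psi(B(s-1)A(s))=\Psi(\theta)$.
By Lemmas \ref{lem:value} and \ref{lem:polar}, this is equivalent to
\begin{equation}\label{eq:three}
\Psi_{IJ,K}=\Psi_{I,JK}\;\tau_I(\Psi_{J,KI})\qquad\text{for all }I,J,K.
\end{equation}
We assume \eqref{eq:three} in this subsection and write $\Psi_i=\Psi(R_i)$.
Let $\pi=\tau_1w_1$, so that $\pi^i=\tau_iw_i$.

\begin{lemma}\label{lem:F}
There is an $F\in\exp(\fe\otimes\cP)$ which commutes with all $\phi_i$ and satisfies $F=\Psi_1\pi(F)$. It satisfies
\begin{equation}\label{eq:F}
\Psi_i\,R_i(1)\,\tau_i(F)=F\,R_i(1)\qquad(1\le i<\ell).
\end{equation}
\end{lemma}
\begin{proof}
The $\sigma_i$ and $\pi$ generate the extended affine symmetric group $W=\Z^{\ell-1}\rtimes\mathfrak S_\ell$.
It is presented by the Coxeter relations, $\pi\sigma_i=\sigma_{i+1}\pi$ for $i\le\ell-2$, and $\pi^\ell=1$.
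By \eqref{eq:three}, $(\Psi_1\pi)^i=\Psi_i\pi^i$ for $i\le\ell$, where $\Psi_\ell=1$.
Also $\Psi_1$ commutes with $\phi_2,\dots,\phi_{\ell-1}$.
We thus have two representations $\lambda,\lambda'$ of $W$, given by
\[
\lambda(\sigma_i)=\lambda'(\sigma_i)=\phi_i,\qquad\lambda(\pi)=\pi,\qquad\lambda'(\pi)=\Psi_1\pi.
\]
We seek $F$ with $F^{-1}\lambda'F=\lambda$.
Suppose this holds in degrees less than $d$, and write
\[
F^{-1}\lambda'(w)F=\bigl(1+c(w)+\text{terms of degree}>d\bigr)\lambda(w).
\]
Then $c$ is a cocycle for the natural action of $W$ on $\fe_d\otimes\Lambda\otimes\Q(u)$.
Clearly $c(\pi)$ is a polynomial, and so is $c(\sigma_i)$ by \eqref{eq:poly}.
Hence $c$ takes values in $\fe_d\otimes\cP$.

The difference operator is surjective on $\Q[u_i]$, so $H^1(\Z^{\ell-1},\cP)=0$ by the K\"unneth formula.
Since $\Z^{\ell-1}$ has finite index in $W$, we get $c(w)=f-w(f)$ for some $f\in\fe_d\otimes\cP$.
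Replacing $F$ by $Fe^f$ completes the induction.
Finally, $F=\Psi_i\tau_i(w_i(F))$ and \eqref{eq:rot} give \eqref{eq:F}.
\end{proof}

Fix such an $F$ for each $\ell$, and let $F_I$ be its copy on a sequence $I$ of labels.
Call $G\in\exp(\fe\otimes\cP)$ \emph{$i$-regular} if
\[
G^{-1}\Psi_iR_i(1)\tau_i(G)=1+O(1/u_i)\qquad(u_i\to\infty).
\]
This property is unchanged by right factors independent of $u_i$.
By \eqref{eq:F}, $F$ is $i$-regular for every $i$.

\begin{lemma}\label{lem:unique}
If $G$ is $i$-regular, then $F^{-1}G$ is independent of $u_i$.
The same holds modulo all terms above a given degree.
\end{lemma}
\begin{proof}
The element $H=F^{-1}G$ satisfies $R_i(1)\tau_i(H)=HE$, where $E-1$ has positive degree and is $O(1/u_i)$.
If $H$ is independent of $u_i$ in degrees less than $d$, then $\tau_i(H_d)-H_d$ is a polynomial which is $O(1/u_i)$. It is therefore zero.
\end{proof}

\begin{proposition}\label{prop:twist}
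There is a tame twist $Z$, with $Z(h)=0$ for even $h$, such that
\begin{equation}\label{eq:PsiZ}
\Psi(g)=Z(g)\,Z\bigl(g(1-s)^{-1}\bigr)^{-1}.
\end{equation}
\end{proposition}
\begin{proof}
For a generic loop $g$, put $g_{[v]}(s)=g(s+v)$ and
\[
U\coloneqq Z(g_{[v]})^{-1}\,\Psi(g_{[v]})\,g(v+1)\,Z(g_{[v+1]}).
\]
In each depth this is a Laurent series in $v^{-1}$.
Its value at $g=R_i$ is $1+O(1/v)$ if and only if $Z(R_i)$ is $i$-regular.
We construct a tame character $Z$ such that
\[
\text{(a) }U=1+O(1/v),\qquad\text{(b) }D\text{ involves only residues.}
\]
Suppose both hold in depths less than $r$, which is automatic for $r=1$. Take $\ell=r+1$.

\emph{Step 1: comparison with $F$.}
Terms of depth at least $r$ evaluate to zero on any $r$ labels, and they vanish modulo $\cE_r$ on all $\ell$ labels.
In these two settings, (b) shows that any two bracket products differ by a constant right factor.
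By (a), a product whose outermost bracket splits after the $i$th label is $i$-regular.
So Lemma \ref{lem:unique} shows that each bracket product is the corresponding $F_I$ times a constant.

For $1\le i<\ell$, let $G_i$ be a bracket product on $(1,\dots,\ell)$ which splits after $i$. Then
\[
F^{-1}G_i=\text{constant}+\Delta_i,\qquad\Delta_i\in\fe_r\otimes\cP,\quad\Delta_i|_{u=0}=0,
\]
and $\Delta_i$ does not depend on the inner brackets.
Let $D^{(r)}$ be the part of depth $r$ of $\log D$.
For $I=(1,\dots,i)$, $J=(i+1,\dots,j)$ and $K=(j+1,\dots,\ell)$, equation \eqref{eq:D} gives
\begin{equation}\label{eq:Delta}
\Delta_j-\Delta_i=D^{(r)}_{I,J,K}+\text{constant}\qquad(1\le i<j<\ell).
\end{equation}

\emph{Step 2: correction of $Z$.}
The element $F^{-1}Z(R_1)F_{(2,\dots,\ell)}$ is a constant plus $\Delta_1$, and it commutes with $\phi_2,\dots,\phi_{\ell-1}$.
By \eqref{eq:poly}, $\Delta_1$ is invariant under the permutations of $2,\dots,\ell$.
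By Lemma \ref{lem:polar}, it is the value at $R_1$ of a Lie polynomial $z$ of depth $r$.
Replace $Z(g)$ by $Z(g)e^{-z}$.
This changes nothing in smaller depths and makes $\Delta_1=0$.

Now $Z(R_1)$ is $1$-regular.
So in depth $r$ the coefficients of $v^0,v^1,\dots$ in $U$ have value zero at $R_1$, and they vanish by Lemma \ref{lem:polar}.
This proves (a) in depth $r$.
Consequently each $G_i$ is $i$-regular, and $\Delta_i$ is independent of $u_i$.

\emph{Step 3: vanishing of the $\Delta_i$.}
Let $r_{I,J}$ be the part of degree one of $R_{I,J}$.
Apply the first assertion of Lemma \ref{lem:value} with $I$ and $J$ exchanged, and take its part of degree two.
It expresses the bracket of a coefficient of $r_{J,K}$ with a coefficient of $r_{I,J}$ or $r_{I,K}$ as a universal quadratic polynomial in the coefficients of $r_{I,J}$ and $r_{I,K}$.
Now $D^{(r)}$ is a Lie polynomial, and a term of degree $r$ which omits a label is zero. Hence
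\[
D^{(r)}_{I,J,K}=D'(R_{I,J},R_{I,K})
\]
for one polynomial $D'$ of depth $r$, independent of the nonempty sequences $I,J,K$.
We may assume that each of its monomials involves both loops.

Take $i=1$ in \eqref{eq:Delta}.
As $\Delta_1=0$ and $\Delta_j$ is independent of $u_j$, the value of $D'$ is unchanged when the argument of its second loop is shifted.
This holds for $1<j<\ell$, so by Lemma \ref{lem:polar} the polynomial $D'$ itself has this invariance.
Thus $D^{(r)}_{I,J,K}$ is independent of $u_j$ for every $i<j$.
By \eqref{eq:Delta}, $\Delta_i$ is independent of $u_j$ for all $j\ge i$.

Put $i'=\ell+1-i$, and consider the automorphism $\omega\colon P_{ij}\mapsto P_{i'j'}$, $x_i\mapsto-x_{i'}$.
It sends $R_{i,j}$ to $R_{j',i'}$.
So it exchanges $u_i$ with $u_{\ell-i}$ and $R_i$ with $R_{\ell-i}$, and it sends a bracket product to that of the mirror bracketing.
Hence $\omega(F)$ is $i$-regular for all $i$, and is $F$ times a constant.
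It follows that $\omega(\Delta_i)=\Delta_{\ell-i}$, so $\Delta_i$ is also independent of $u_j$ for $j\le i$.
Therefore all $\Delta_i$ vanish.

Now use \eqref{eq:Delta} with $j=i+1$ and Lemma \ref{lem:polar}.
The monomials of $D^{(r)}$ which involve both $A$ and $B$ contain only residues, and $D^{(r)}$ has no other monomials.
This proves (b) in depth $r$ and completes the induction.

\emph{Step 4: recovery of $\Psi$.}
For every $\ell$, each bracket product is now $F$ times a constant.
With $I=(1,\dots,\ell-1)$ and $J=(2,\dots,\ell)$, we can therefore write
\[
F=Z_{1,J}F_JC=Z_{I,\ell}F_IC'
\]
with constants $C,C'$.
The constant $C$ commutes with $\phi_2,\dots,\phi_{\ell-1}$.
So it is invariant under the permutations of $J$, and commutes with $F_J$ by \eqref{eq:swap}.
The same is true of $\pi(C')$.
Thus $F=\Psi_1\pi(F)$ gives
\[
Z_{1,J}^{-1}\,\Psi_1\,\tau_1(Z_{J,1})=C\,\pi(C')^{-1}.
\]
By Lemma \ref{lem:polar}, $Z(g)^{-1}\Psi(g)Z(g(1-s)^{-1})$ is a series in $g_1$.
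Its logarithm is a Lie series, so it equals $e^{cg_1}$ for some $c\in\Lambda$.
For $\ell=2$ we have $C=C'=\pi(C')$, whence $c=0$.
For $\ell=2$ we also see that $Z_{1,2}=1+P_{12}\sum_hZ(h)(-u_1)^{h-1}$ commutes with $\phi_1$.
It is therefore even in $u_1$, and $Z(h)=0$ for even $h$.
\end{proof}

\subsection{Lifting the relations in $\cR_k^{(n)}$}
\begin{proposition}\label{prop:lift}
Every element of $\cR_k^{(n)}$ has a representative in $\cQ$.
\end{proposition}
\begin{proof}
Put $M=k+n$ and $\Lambda=\widehat\cH^1/(\cQ+\cI_M)$, and let $\Psi$ be the quotient map.
We must show that $\Psi$ annihilates $\cR_k^{(n)}$.
Propositions \ref{prop:twist} and \ref{prop:assoc} give a $\Phi\in\GRT(\Lambda)$, that is, a homomorphism $\mathrm{ev}\colon\Zcf\to\Lambda$, such that
\begin{equation}\label{eq:ev}
\Psi(\bk)=\zeta^\Phi_{\widehat\cS}(\bk)\qquad\text{for all }\bk.
\end{equation}
By Theorem \ref{thm:formal}, it suffices to prove that $\mathrm{ev}$ vanishes in weights at least $M$.

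Let $\Lambda_m$ be the image of $\cI_m$.
Let $\cO_e$ be the span of the elements $f\otimes c\otimes q$ with $f\in\cE$, $c\in\Lambda_m$ for some $m$, and $q\in\Q(u)$ of total degree at most $m+e$.
Then $\cO_e\cO_{e'}\subset\cO_{e+e'}$, and both $\Psi_i$ and $R_i(1)$ lie in $1+\cO_{-1}$.
If the components of $F$ of degree less than $d$ lie in $\cO_0$, then \eqref{eq:F} gives $\tau_i(F_d)-F_d\in\cO_{-1}$ for all $i$.
Since $F_d$ is a polynomial, $F_d\in\cO_0$.
Thus $F\in\cO_0$, and $Z(R_1)=FC^{-1}F_J^{-1}\in\cO_0$.
As $\Lambda_M=0$, the polynomial $Z(R_1)$ has degree less than $M$ in $u$, for every $\ell$.

For $\ell=r+1$, an index $\bk$ contributes to the top component of $Z(R_1)$ a homogeneous polynomial of degree $|\bk|-r$.
The indices of depth $r$ contribute independent terms.
Induction on $r$ therefore gives $Z(\bk)=0$ whenever $|\bk|-\dep(\bk)\ge M$.
By \eqref{eq:ZPhi}, the same holds for $\zeta^\Phi(\bk)$.
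So $\mathrm{ev}$ annihilates $\zeta^{\cf}_{\cS}(\bk)$ whenever $|\bk|-\dep(\bk)\ge2M$.
The spanning indices of Theorem \ref{thm:formal} satisfy $\dep(\bk)\le(|\bk|+1)/2$.
Hence $\mathrm{ev}$ vanishes in all large weights.

Suppose that it vanishes in weights greater than $m$, where $m\ge M$.
For $|\bk|=m$, equation \eqref{eq:ev} gives $\mathrm{ev}(\zeta^{\cf}_{\cS}(\bk))=\Psi(\bk)=0$.
These values span the part of weight $m$, so descending induction finishes the proof.
\end{proof}

\subsection{The reverse inclusion}\label{sec:converse}
By \eqref{eq:ZPhi}, $Z(h)=\zeta^\Phi(h)$ for $h\ge2$, and a twist with $Z(1)=0$ is recovered from its associator by polynomial formulas.
The associators of such twists thus form a closed subscheme $\cT$ of the space of series.
It contains $1$ and is defined by equations homogeneous for the weight.

\begin{lemma}\label{lem:action}
Let $\eps^2=0$, and let $\psi\in\grt$ be homogeneous with $1+\eps\psi\in\cT(\Q[\eps])$.
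Then $(1-\eps\psi)\circ\Phi\in\cT(\Lambda[\eps])$ for every $\Phi\in\cT(\Lambda)$.
\end{lemma}
\begin{proof}
Let $1+\eps z$ and $Z$ be the twists of $1+\eps\psi$ and $\Phi$. Here $z$ is a homogeneous Lie polynomial.
Let $f$ be the sum of the $z_{I,J}$ over the brackets of a bracketing of $(1,\dots,\ell)$.
It is independent of the bracketing up to a constant in $\fe$.
If $(i,i+1)$ is one of the brackets, then $f$ commutes with $\phi_i$, because $z(h)=0$ for even $h$.
So for any bracketing, and after adding any constant in $\fe$, all the expressions \eqref{eq:poly} are constants in $\fe$.
Arguing degree by degree as in Lemma \ref{lem:F}, now with $H^1(\mathfrak S_\ell,\fe_d)=0$, we may add a constant so that $f$ commutes with every $\phi_i$.

Let $f_I$ be the copy of $f$ on $I$. Then
\[
\kappa_{I,J}\coloneqq f_{IJ}-z_{I,J}=f_I+f_J+c_{I,J},
\]
where $c_{I,J}$ is a constant invariant under the permutations of $I$ and of $J$.
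So $c_{I,J}$ commutes with everything supported on $I$ or on $J$.
It also commutes with $P_{I,J}$, since the sum of all transpositions of $IJ$ commutes with everything supported on $IJ$.

Define $\delta g(v)\coloneqq-\bigl(g(v)z(g_{[v]})g(v)^{-1}\bigr)_-\,g(v)$, where the subscript retains the negative powers of $v$.
The coefficients of $\delta g\cdot g^{-1}$ are Lie polynomials, so
\[
Z'(g)\coloneqq(1-\eps z(g))\,Z(g+\eps\,\delta g)
\]
defines a character.
Take $g=R_{I,J}$.
By \eqref{eq:rot}, $g(v)(z(g_{[v]})+\kappa_{I,J})g(v)^{-1}$ is a polynomial in $v$.
Hence $\delta g=g\kappa_{I,J}-\kappa_{I,J}g$, and
\[
Z'_{I,J}=(1-\eps f_{IJ})\,Z_{I,J}\,(1+\eps\kappa_{I,J}).
\]
Substitution in \eqref{eq:D} shows that the value of the series $D$ attached to $Z'$ is
\[
(1-\eps c'')\,\Phi(P_{I,J},P_{J,K})\,(1+\eps c'),\qquad c'=c_{IJ,K}+c_{I,J},\quad c''=c_{I,JK}+c_{J,K}.
\]
Here $c'$ commutes with $P_{I,J}$, and $c''$ commutes with $P_{J,K}$.
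Expanding $f_{IJK}$ in two ways gives $c''-c'=\psi(P_{I,J},P_{J,K})$.
The displayed element is therefore the value of $(1-\eps\psi)\circ\Phi$, and Lemma \ref{lem:polar} completes the proof.
\end{proof}

\begin{lemma}\label{lem:real}
The stuffle-regularized multiple zeta values $\zeta^*$, with $\zeta^*(1)=0$, form a twist.
\end{lemma}
\begin{proof}
In each weight we have the standard estimate
\[
\zeta_{<N}(g)=\zeta^*(g)e^{(\log N+\gamma)g_1}+O(N^{-1}\log^cN)
\]
for some $c$, where $\gamma$ is Euler's constant.
In $T_N$, replace the $m$th factor by $A(m)$ if $m<\sqrt N$, by $B(m-N)$ if $N-m<\sqrt N$, and by $1+a_1/m+b_1/(m-N)$ otherwise.
In each weight the changes in the factors add up to $O(N^{-1/2})$, and all partial products are bounded by a power of $\log N$.
Hence
\[
\zeta^*(A)^{-1}\,T_N\,\zeta^*\bigl(B(-s)^{-1}\bigr)=(\text{a series in }a_1,b_1)+o(1).
\]
By \eqref{eq:sum}, each coefficient on the left is $o(1)$ plus a polynomial in $\log N+\gamma$, whose constant term is the corresponding coefficient of $D$.
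For a word containing a letter other than $a_1,b_1$, this polynomial must be zero.
\end{proof}

\begin{proposition}\label{prop:converse}
We have $\GRT\subset\cT$, and the image of $\cQ\cap\cI_k$ is contained in $\cR_k^{(n)}$.
\end{proposition}
\begin{proof}
Let $\mathfrak t\subset\grt$ be the graded Lie subalgebra of elements whose vector fields preserve the ideal of $\cT$.
By Lemma \ref{lem:action} and Theorem \ref{thm:grt} (1), it contains every tangent vector to $\cT$ at $1$ of weight at least $3$.
The corresponding subgroup of $\GRT$ preserves $\cT$.

Let $\Phi_+$ and $\Phi_-$ be the associators of the twists $\zeta^*(\bk)$ and $(-1)^{|\bk|}\zeta^*(\bk)$.
They agree in weights at most $2$.
If two points of $\cT$ agree in weights less than $m$, their difference in weight $m$ is a tangent vector at $1$, by homogeneity.
Correcting one weight at a time, we find a real point $\Xi$ of the subgroup with $\Xi\circ\Phi_-=\Phi_+$.
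For odd $h\ge3$, additivity gives $\zeta^\Xi(h)=2\zeta(h)\ne0$.
So $\mathfrak t$ contains an element of weight $h$ outside $[\grt,\grt]$.
By Theorem \ref{thm:grt} (2), $\mathfrak t=\grt$. Since $1\in\cT$, we get $\GRT\subset\cT$.

Now let $\Lambda$ be the quotient of $\Zcf$ by the weights at least $k+n$.
Let $\Phi\in\GRT(\Lambda)$ be the tautological point, and let $Z$ be its twist.
It has finitely many nonzero values and vanishes at the indices $(h)$ with $h$ even.
Define a character $\Psi$ by \eqref{eq:PsiZ}, so that $\Psi_{I,J}=Z_{I,J}\tau_I(Z_{J,I})^{-1}$.
Using \eqref{eq:D} for $(J,K,I)$ and $(K,I,J)$, we find
\[
\Psi_{I,JK}\,\tau_I(\Psi_{J,KI})=Z_{I,JK}Z_{J,K}\,D_{J,K,I}^{-1}D_{K,I,J}^{-1}\,Z_{I,J}^{-1}\,\tau_{IJ}(Z_{K,IJ})^{-1}.
\]
By the hexagon equation, $D_{J,K,I}^{-1}D_{K,I,J}^{-1}=D_{I,J,K}$, so the right side is $\Psi_{IJ,K}$.
Thus \eqref{eq:three} holds, and $\Psi$ annihilates $\cQ$.
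By \eqref{eq:sym}, $\Psi(\bk)$ is the class of $\zeta^{\cf}_{\widehat\cS}(\bk)$.
The claim follows from Theorem \ref{thm:formal}.
\end{proof}

\subsection{Rosen's lifting conjecture in integral form}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (ii) is the combination of Propositions \ref{prop:lift} and \ref{prop:converse}.

For (i), a common denominator exists because each $\sw(\bh)*\varrho(\mu)$ has integer coefficients.
Let $N$ be a power of $p$.
Then $N/m\in p\Z_p$ for $0<m<N$, so $N^{|\bk|}\zeta_{<N}(\bk)\in p^{|\bk|}\Z_p$ and the series \eqref{eq:exact} converges.
Multiply $a_h$ and $b_h$ by $N^h$ in \eqref{eq:sum}.
The $m$th factor of $T_N$ becomes
\[
B(m/N-1)A(m/N)=1+\sum_{h\ge1}y_h(N/m)^h,
\]
where the coefficient of each word converges $p$-adically.
Taking the coefficient of $\mu$ gives \eqref{eq:exact} for $\varrho(\mu)$, and the stuffle product formula extends it to $\cQ$.
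The $t$-adic identity follows from (ii) with $k=0$ and all $n$, since $\cR_0^{(n)}\subset\ker Z_{\cS_n,0}$.

For (iii), Theorem \ref{thm:seki} shows that the given congruence lies in $\cR_k^{(n)}$.
By (ii), it is the class of a finite combination of the series $\sw(\bh)*\varrho(\mu)$.
Those with $|\bh|+|\mu|\ge k+n$ lie in $\cI_{k+n}$ and may be dropped.
Finitely many remain, and they involve only indices of depth less than $k+n$.
Their multipliers are found by comparing coefficients in weights less than $k+n$.
By (i), the resulting series has all the stated properties.
\end{proof}

\subsection*{Use of AI}
This paper was written by Claude (Anthropic). Its arguments have not been checked by computer.

\end{document}
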